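\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Nonlocalized modulation of periodic reaction diffusion waves:
Stability by a discrete iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Johnson, Noble, Rodrigues and Zumbrun
that a diffusively spectrally stable periodic reaction diffusion wave is
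nonlinearly stable under a localized perturbation combined with a nonlocalized
shift in phase. The phase is updated at discrete times by an explicit average,
and over each time step the solution is compared, point by point, with a rigid
translate of the wave. Taking differences over one spatial period then turns
modulational data into localized data. No modulated perturbation equation,
damping estimate, or linear theory for modulational data is needed. The proof
uses less regularity than the original and covers all $1\le p\le\infty$ in the
$L^p$ estimates.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The linearization of a reaction diffusion system about a periodic traveling
wave has essential spectrum reaching the origin. Perturbations therefore decay
at best diffusively, which is too slow for quadratic terms to be handled by a
direct Duhamel argument. Nonlinear stability under localized perturbations was
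obtained by Schneider \cite{S1,S2} using renormalization. Other proofs were
given by Johnson and Zumbrun \cite{JZ}, using a phase that depends on space and
time as in \cite{DSSS}, and, for even stationary patterns, by Scheel and Wu
\cite{SW}, using a normal form on a lattice.

Perturbations that shift the wave by different amounts at $\pm\infty$ were
treated by Sandstede, Scheel, Schneider and Uecker \cite{SSSU} in weighted
spaces, and independently by Johnson, Noble, Rodrigues and Zumbrun \cite{JNRZ1}
in $L^1\cap H^K$. Further work describes the asymptotic behavior \cite{JNRZ2},
gives pointwise bounds \cite{JuZ}, admits large phase offsets \cite{IS}, and
develops an $L^\infty$ theory without localization \cite{dR,AdR}.

The proof in \cite{JNRZ1} has four main parts. The first is a decomposition of
the linear semigroup, with bounds on the derivatives of each piece. The second
is a separate linear theory for modulational data. The third is a quasilinear
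equation for the modulated perturbation, with a damping estimate to recover the
derivatives it loses. The fourth is an integral equation for the phase, which
needs an initial-layer correction and its own local existence theory. Later
versions of the method control regularity through an auxiliary semilinear
equation \cite{dRS,Z,dR,AdR}, but retain the quasilinear equation and the
decomposition. In this note we show that {\it the theorem of \cite{JNRZ1}
follows from one Green function bound and Taylor's formula for the time-one
map}.

\medskip
In a comoving frame, with the period scaled to one, the wave is a nonconstant
stationary solution $\bar u(x)=\bar u(x+1)$ of
\begin{equation}\label{rd}
u_t=\nu u_{xx}+cu_x+f(u),\qquad x\in\R,\quad u\in\R^d,\quad \nu>0.
\end{equation}
(This is the equation of \cite{JNRZ1} divided by the wave number $k_\star$.)
We assume:
\begin{enumerate}
\item[(H)] $f\in C^2(\R^d;\R^d)$.
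\end{enumerate}
The linearized operator and its Floquet operators are
\begin{equation}\label{L}
L:=\nu\partial_x^2+c\partial_x+df(\bar u),\qquad
L_z:=e^{-izx}Le^{izx}\quad(z\in\C),
\end{equation}
the latter acting on $L^2(\R/\Z)$. Note that $L\bar u'=0$. The
{\it diffusive spectral stability} conditions are:
\begin{enumerate}
\item[(D1)] $0$ is an algebraically simple eigenvalue of $L_0$, and is its only
eigenvalue on the imaginary axis.
\item[(D2)] For some $\theta>0$, $\Re\sigma(L_\xi)\le-\theta\xi^2$ for all
$\xi\in[-\pi,\pi]$.
\end{enumerate}

\begin{theorem}\label{main}
Assume (H) and (D1)--(D2). There are $\eps_0,C>0$ such that the following holds.
Let $\tilde u_0$ and $h_0$ satisfy
$$
E_0:=\|\tilde u_0(\cdot-h_0(\cdot))-\bar u\|_{L^1(\R)\cap W^{1,\infty}(\R)}
+\|\partial_xh_0\|_{L^1(\R)\cap L^\infty(\R)}\le\eps_0,
$$
and set $h_*:=\frac12(h_0(-\infty)+h_0(+\infty))$. Then the solution $\tilde u$
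of \eqref{rd} with data $\tilde u_0$ is global, and there is a Lipschitz phase
$\psi(x,t)$ with $\psi(\cdot,0)=h_0$ such that, for $t\ge0$ and
$1\le p\le\infty$,
\begin{equation}\label{mainest}
\|\tilde u(\cdot-\psi(\cdot,t),t)-\bar u\|_{L^p(\R)}
+\|\nabla_{x,t}\psi(\cdot,t)\|_{L^p(\R)}\le CE_0(1+t)^{-\frac12(1-1/p)}
\end{equation}
and
\begin{equation}\label{bounded}
\|\tilde u(\cdot,t)-\bar u(\cdot+h_*)\|_{L^\infty(\R)}
+\|\psi(\cdot,t)-h_*\|_{L^\infty(\R)}\le CE_0.
\end{equation}
In particular, $\bar u$ is boundedly stable in $L^\infty(\R)$ under such
perturbations.
\end{theorem}

Since $H^2(\R)\subset W^{1,\infty}(\R)$, this contains
\cite[Theorem 1.1]{JNRZ1}, where both terms of $E_0$ are measured in
$L^1\cap H^K$ with $K\ge3$, $f$ is $C^K$, and $p\ge2$. The hypothesis made there
on the family of nearby waves is not used.

\begin{remark}\label{conventions}
We have spelled out two conventions that are implicit in the 2011 preprint of
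\cite{JNRZ1} and explicit in, for example, \cite{JuZ}. Both are necessary.

1. The bound \eqref{bounded} is written there with $h_*=0$, which is arranged
by translating $\tilde u_0$. The data $\tilde u_0=\bar u(\cdot+h_*)$,
$h_0\equiv h_*$, for which $E_0=0$, show that $h_*$ cannot otherwise be omitted.
For any $h_*$, \eqref{bounded} gives
$\|\tilde u(t)-\bar u\|_{L^\infty}\le\|\tilde u_0-\bar u\|_{L^\infty}+2CE_0$.

2. The second clause of (D1) is used there to obtain exponential decay of the
noncritical modes. To see that it is needed, adjoin to a stable system the
complex equation $A_t=\nu A_{xx}+cA_x+iA+|A|^2A$, with $A=0$ on the wave. The
other hypotheses persist, but all nonzero data $A(\cdot,0)\ge0$ blow up in
finite time \cite{Ha}.
\end{remark}

The proof rests on two observations. Write $v=\tilde u(\cdot-\psi,t)-\bar u$,
$w=v+\psi\bar u'$, and $T=e^L$. First, to evaluate $v$ at a {\it single} point
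$x$, one need only translate $\tilde u$ by the {\it constant} $\psi(x)$, and
this translate is again a solution of \eqref{rd}. Taylor expansion of the
time-one map at $\bar u$ then gives, at integer times,
$$
w_{n+1}=Tw_n+\N_n,
$$
with $\N_n$ quadratic in $(v_n,v_n',\psi_n')$. As the time-one map is smoothing,
no derivatives are lost. Second, the difference over one period,
$$
(\Delta g)(x):=g(x+1)-g(x),
$$
commutes with $T$, and $\Delta w_0$ is integrable even when $w_0$ is not. On the
Duhamel terms, $\Delta$ gains a factor $n^{-1/2}$, which is what the iteration
needs. Finally, $\Delta w$ controls $\psi'$ by our choice of phase, and it
controls $v$ because the wave is stable under co-periodic perturbations.

Several ingredients come from earlier work. The variable $v$ is that of
\cite{DSSS,JZ}, and the combination $v+\psi\bar u'$ and the count of decay rates
are those of \cite{JZ,JNRZ1}. Scheel and Wu \cite{SW} measure the phase against
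the adjoint eigenfunction on each period and exploit differences between
neighboring periods, in continuous time and for localized data. Predicting the
phase linearly over a fixed time step appears in van Winden \cite{vW}, for
patterns with a spectral gap. Moving the Floquet parameter into the complex
plane is the usual route to pointwise bounds, and a sharper description of the
Green function than we need is given by Jung \cite{J}. No result of these papers
is used below: we rely only on textbook facts about parabolic equations,
analytic semigroups and isolated eigenvalues \cite{He,K}.

\section{Preliminaries}\label{s:prelim}

We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, and $|\cdot|$ for the
Euclidean norm or the induced matrix norm. Norms on intersections, and on
$W^{1,\infty}$, are sums. Constants $C$ depend only on \eqref{rd} and $\bar u$.

Multiply $f$ by a compactly supported smooth cutoff equal to one within distance
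one of the range of $\bar u$; the cutoff is removed in Section \ref{s:proof}.
Then $|df|,|d^2f|\le M$ for some $M$. Hence every bounded continuous datum
generates a unique global solution of \eqref{rd} that is bounded on bounded time
intervals and classical for $t>0$.

Let $S(t):=e^{tL}$ and $T:=S(1)$, so that $T\bar u'=\bar u'$. The semigroup of
$\nu\partial_x^2+c\partial_x$ is
$$
(H(t)g)(x)=\int_\R\Gamma_t(r)g(x+r)\,dr,\qquad
\Gamma_t(r):=(4\pi\nu t)^{-1/2}e^{-(r-ct)^2/(4\nu t)}.
$$
Each $\Gamma_t$ is a probability density, and for $0<t\le1$,
\begin{equation}\label{moments}
\int_\R(1+|r|)^2\,\Gamma_t(r)\,dr\le C,\qquad
\int_\R(1+|r|)\,|\Gamma_t'(r)|\,dr\le Ct^{-1/2}.
\end{equation}

\begin{lemma}\label{short}
Let $g$ be bounded and continuous, and let $\bar u+U$ solve \eqref{rd} with
$U(0)=g$. Then, pointwise in $x$ and for $0<t\le1$,
\begin{align}
|U(t)|+|S(t)g|&\le CH(t)|g|,\label{short1}\\
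|U(1)-Tg|&\le CH(1)(|g|^2),\label{short2}\\
|U_x(x,1)|&\le C\sup_{r\in\R}\frac{|g(x+r)|}{1+|r|}.\label{short3}
\end{align}
\end{lemma}

\begin{proof}
With $F:=f(\bar u+U)-f(\bar u)$, we have $|F|\le M|U|$ and
\begin{equation}\label{duhamel}
U(t)=H(t)g+\int_0^tH(t-s)F(s)\,ds.
\end{equation}
As $H$ preserves positivity, iteration gives $|U(t)|\le e^{Mt}H(t)|g|$. The same
argument applies to $S(t)g$, proving \eqref{short1}. Next,
$(\partial_t-L)U=O(|U|^2)$, so by \eqref{short1} and Jensen's inequality,
$$
|U(1)-Tg|\le C\int_0^1H(1-s)\big(H(s)|g|\big)^2ds\le CH(1)(|g|^2).
$$
Finally, fix $x$ and let $A$ be the supremum in \eqref{short3}. By
\eqref{short1} and \eqref{moments}, $|F(x+r,s)|\le CA(1+|r|)$ for $s\le1$.
Differentiating \eqref{duhamel} in $x$ and using \eqref{moments} gives
\eqref{short3}.
\end{proof}

The same Duhamel series represents $S(t)$ by a continuous matrix kernel
$G_t(x,y)$, with
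\begin{equation}\label{G}
|G_t(x,x+r)|\le e^{Mt}\Gamma_t(r),\qquad G_t(x+1,y+1)=G_t(x,y).
\end{equation}
In particular $\Delta T=T\Delta$. By \eqref{L}, the kernel of $e^{tL_z}$ on a
period is
$$
G_t^z(x,y):=\sum_{j\in\Z}e^{iz(y+j-x)}G_t(x,y+j).
$$
By \eqref{G}, for each $t>0$ this is $1$-periodic in $x$ and in $y$, entire in
$z$, and bounded locally uniformly in $z$. Thus $e^{L_z}$ is an entire family of
operators on $L^2(\R/\Z)$. Moreover, for $z$ in a bounded set and any bounded
operator $B$ on $L^2(\R/\Z)$, the Cauchy--Schwarz inequality shows that
\begin{equation}\label{sandwich}
\text{the kernel of $e^{L_z}Be^{L_z}$ is bounded pointwise by $C\|B\|$.}
\end{equation}
Averaging over $\Re z$ picks out the term $j=0$, so for every $\eta\in\R$,
\begin{equation}\label{inversion}
G_t(x,y)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{iz(x-y)}G_t^z(x,y)\,d\xi,
\qquad z=\xi+i\eta.
\end{equation}

Each $L_z$ is sectorial with compact resolvent, so the nonzero spectrum of
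$e^{L_z}$ is $e^{\sigma(L_z)}$. Let $\tilde\phi$ be the real periodic solution of
$L_0^*\tilde\phi=0$ with $\int_0^1\tilde\phi\cdot\bar u'=1$, and let
$\Pi g:=\bar u'\int_0^1\tilde\phi\cdot g$. By (D1)--(D2),
$\|e^{tL_0}-\Pi\|\to0$ exponentially as $t\to\infty$. Applying
\eqref{sandwich} with $B=e^{(t-2)L_0}-\Pi$, we find that
$G_t^0(x,y)\to\bar u'(x)\tilde\phi(y)^{\top}$ uniformly.

Changing the unit of time multiplies $\nu$, $c$ and $f$ by a positive constant,
and affects only the constants in the hypotheses and in Theorem \ref{main}. We
choose the unit, once and for all, so large that
\begin{equation}\label{unit}
G_1^0(x,y)=\bar u'(x)\tilde\phi(y)^{\top}+R(x,y),\qquad |R|\le\tfrac12.
\end{equation}
Since $e^{L_0}\bar u'=\bar u'$, the integral of $R(x,\cdot)\bar u'$ over any
period vanishes.

\section{Basic linear estimates}\label{s:linear}

We build the expected decay rates into the norms
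$$
\|g\|_{(n)}:=\|g\|_1+\sqrt{1+n}\,\|g\|_\infty,\qquad n=0,1,2,\dots.
$$
They satisfy
\begin{equation}\label{norms}
\|g\|_{(n+1)}\le\sqrt2\,\|g\|_{(n)},\qquad
\|K*g\|_{(m+n)}\le\|K\|_{(n)}\|g\|_{(m)},
\end{equation}
the second by Young's inequality and $\sqrt{1+m+n}\le\sqrt{1+m}+\sqrt{1+n}$.

\begin{proposition}\label{linear}
For all integers $m,n\ge0$,
\begin{equation}\label{linest}
\|T^ng\|_{(m+n)}+\sqrt{1+n}\,\|\Delta T^ng\|_{(m+n)}\le C\|g\|_{(m)}.
\end{equation}
\end{proposition}

\begin{proof}
{\it (i) (Floquet bound).}
We claim that there are $a\in\R$ and $\theta_1,\eta_0>0$ such that
\begin{equation}\label{floquet}
\|e^{nL_z}\|\le Ce^{n(-a\eta-\theta_1\xi^2+C\eta^2)}
\quad\text{for } z=\xi+i\eta,\ \ |\xi|\le\pi,\ \ |\eta|\le\eta_0.
\end{equation}
An operator of spectral radius less than one has a power of norm less than
$1/2$, so the powers of all operators near it decay at a common exponential
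rate. We use this twice. First, $1$ is a simple isolated eigenvalue of
$e^{L_0}$, and $e^{L_0}(\Id-\Pi)$ has spectral radius less than one. For
$|z|\le2\rho$ with $\rho$ small, the eigenvalue and its projection continue
analytically \cite[Ch.~VII, \S1]{K} as $e^{\lambda(z)}$ and $\Pi(z)$, with
$\lambda(0)=0$. Hence, for some $\gamma>0$,
$$
e^{nL_z}=e^{n\lambda(z)}\Pi(z)+O(e^{-\gamma n}),\qquad |z|\le2\rho.
$$
Second, by (D2), $e^{L_\xi}$ has spectral radius at most $e^{-\theta\xi^2}$. By
compactness, after decreasing $\gamma$, there is $\eta_0\in(0,\rho]$ such that
$e^{nL_z}=O(e^{-\gamma n})$ for $\rho\le|\xi|\le\pi$ and $|\eta|\le\eta_0$.

The bound $\Re\lambda(\xi)\le-\theta\xi^2$ forces $\lambda'(0)=ia$ with $a$ real.
Expanding in $\eta$, we get for $|\xi|,|\eta|\le\rho$
$$
\Re\lambda(\xi+i\eta)\le-\theta\xi^2-\eta\Im\lambda'(\xi)+C\eta^2
\le-\tfrac\theta2\xi^2-a\eta+C\eta^2,
$$
since $\Im\lambda'(\xi)=a+O(|\xi|)$. This proves \eqref{floquet}, once
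$\theta_1\le\theta/2$ and $\eta_0$ are so small that
$|a|\eta_0+\theta_1\pi^2\le\gamma$.

\medskip
{\it (ii) (Proof of \eqref{linest}).}
The case $n=0$ is trivial, so let $n\ge1$. The kernel $G_n^z$ obeys the bound
\eqref{floquet} pointwise, by \eqref{sandwich} if $n\ge2$ and by boundedness if
$n=1$. Insert this in \eqref{inversion}, choosing $\eta=\pm\eta_0/\sqrt n$ with
the sign of $x-y+an$. As $G_n^z$ is periodic in $x$, applying $\Delta$ in $x$
multiplies the integrand by $e^{iz}-1=O(|\xi|+n^{-1/2})$. Therefore
\begin{align*}
|G_n(x,y)|+\sqrt n\,|\Delta_xG_n(x,y)|
&\le Ce^{-\eta(x-y+an)}\int_\R(1+\sqrt n|\xi|)e^{-\theta_1n\xi^2}d\xi\\
&\le Cn^{-1/2}e^{-\eta_0|x-y+an|/\sqrt n}=:K_n(x-y).
\end{align*}
Since $\|K_n\|_{(n)}\le C$, the result follows from \eqref{norms}.
\end{proof}

\section{Linear behavior of phase and amplitude}\label{s:phase}

We read off the phase of a function $w$ by the moving average
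\begin{equation}\label{P}
(Pw)(x):=\int_x^{x+1}\tilde\phi(y)\cdot w(y)\,dy,
\qquad\text{for which}\qquad
P\bar u'=1,\quad (Pw)'=\tilde\phi\cdot\Delta w.
\end{equation}

\begin{lemma}\label{phase}
Let $v$ be bounded and continuous, let $\psi$ be bounded and Lipschitz, and set
$$
w:=v+\psi\bar u',\qquad Z_p:=\|v\|_p+\|\psi'\|_p.
$$
Then, for $1\le p\le\infty$,
\begin{align}
\|\Delta w\|_p+\|Pw-\psi\|_p&\le CZ_p,\label{phase1}\\
\|Tw-\bar u'Pw\|_p&\le\tfrac12\|v\|_p+C\|\psi'\|_p+C\|\Delta w\|_p.\label{phase2}
\end{align}
\end{lemma}

\begin{proof}
Let $q(x,s):=w(x+s)-\psi(x)\bar u'(x+s)$. Since
\begin{equation}\label{shift}
\|\psi(\cdot+s)-\psi\|_p\le|s|\,\|\psi'\|_p\qquad(s\in\R),
\end{equation}
we have $\|q(\cdot,s)\|_p\le\|v\|_p+C\|\psi'\|_p$ for $0\le s\le1$. Now
\eqref{phase1} follows from
$$
\Delta w(x)=q(x,1)-q(x,0),\qquad
(Pw-\psi)(x)=\int_0^1\tilde\phi(x+s)\cdot q(x,s)\,ds.
$$
In $Tw(x)=\int G_1(x,x+r)w(x+r)\,dr$, write $r=s+j$ with $s\in[0,1)$ and
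$j\in\Z$, and replace $w(x+r)$ by $w(x+s)$. The two differ by a sum of
$|j|\le1+|r|$ translates of $\pm\Delta w$. By \eqref{G}, \eqref{moments} and
Minkowski's inequality, the error has $L^p$ norm at most $C\|\Delta w\|_p$.
By \eqref{unit}, and because $R$ annihilates $\bar u'$, what remains is
$$
\int_0^1G_1^0(x,x+s)w(x+s)\,ds=\bar u'(x)Pw(x)+\int_0^1R(x,x+s)q(x,s)\,ds.
$$
As $|R|\le\frac12$, this proves \eqref{phase2}.
\end{proof}

\section{Nonlinear estimates over one time step}\label{s:step}

The next proposition takes the place of both the perturbation equation and the
damping estimate of \cite{JNRZ1}.

\begin{proposition}\label{step}
Let $u$ be a bounded solution of \eqref{rd} on $0\le t\le1$, and let $\psi$ be
bounded and Lipschitz. Suppose that $v:=u(\cdot-\psi(\cdot),0)-\bar u$ satisfies
$$
\eps:=\|v\|_{W^{1,\infty}}+\|\psi'\|_\infty\le\tfrac12.
$$
With $w$ and $Z_p$ as in Lemma \ref{phase}, define
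$$
\psi_+:=Pw,\qquad v_+:=u(\cdot-\psi_+(\cdot),1)-\bar u,\qquad
w_+:=v_++\psi_+\bar u'.
$$
Then, for $1\le p\le\infty$, $0<t\le1$, and $\sigma=\psi+\beta(\psi_+-\psi)$ with
$\beta\in[0,1]$,
\begin{align}
\|u(\cdot-\sigma(\cdot),t)-\bar u\|_p&\le CZ_p,\label{step1}\\
\|w_+-Tw\|_p&\le C\eps Z_p,\label{step2}\\
\|v_+'\|_\infty&\le CZ_\infty.\label{step3}
\end{align}
\end{proposition}

\begin{proof}
{\it (i) (Freezing the phase).}
Fix $x$, and set
$$
U^x(y,t):=u(y-\sigma(x),t)-\bar u(y),\qquad g^x:=U^x(\cdot,0).
$$
By translation invariance, $\bar u+U^x$ solves \eqref{rd} in $(y,t)$, so Lemma
\ref{short} applies to it. We first compare $g^x$ with $w-\sigma(x)\bar u'$.

Given $y$, let $\delta:=\psi(y)-\sigma(x)$. Since $\|\psi'\|_\infty\le\frac12$,
there is a unique $Y$ with $Y-\psi(Y)=y-\sigma(x)$. From
$Y-y=\delta+\psi(Y)-\psi(y)$ we get
$$
|Y-y|\le2|\delta|,\qquad |Y-y-\delta|\le2\eps|\delta|.
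$$
By the definition of $v$, we have $g^x(y)=v(Y)+\bar u(Y)-\bar u(y)$. Taylor's
formula and $\|v'\|_\infty\le\eps$ thus give
\begin{equation}\label{taylor}
g^x(y)=v(y)+\delta\bar u'(y)+e^x(y)=w(y)-\sigma(x)\bar u'(y)+e^x(y),
\end{equation}
where $|e^x(y)|\le C(\eps+|\delta|)|\delta|$. They also give
$|g^x(y)|\le|v(y)|+C|\delta|$.

Now put $y=x+r$ and $\mu(x,r):=|v(x+r)|+|\psi(x+r)-\sigma(x)|$. By \eqref{shift}
and \eqref{phase1},
\begin{equation}\label{mu}
\|\mu(\cdot,r)\|_p\le C(1+|r|)Z_p.
\end{equation}
In particular $\mu(x,r)\le C(1+|r|)\eps$, and so
\begin{equation}\label{gbounds}
|g^x(x+r)|\le C\mu(x,r),\qquad
|g^x(x+r)|^2+|e^x(x+r)|\le C\eps(1+|r|)\mu(x,r).
\end{equation}

\medskip
{\it (ii) (Proof of \eqref{step1}).}
By \eqref{short1} and \eqref{gbounds},
$$
|u(x-\sigma(x),t)-\bar u(x)|=|U^x(x,t)|\le C\int_\R\Gamma_t(r)\mu(x,r)\,dr.
$$
Take $L^p$ norms in $x$, using Minkowski's inequality, \eqref{mu} and
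\eqref{moments}.

\medskip
{\it (iii) (Proof of \eqref{step2}).}
From now on $\sigma=\psi_+$, so that $v_+(x)=U^x(x,1)$. Apply $T$, in the
variable $y$, to \eqref{taylor}. Since $\sigma(x)$ is constant in $y$ and
$T\bar u'=\bar u'$, we obtain
$$
w_+(x)-Tw(x)=\big(U^x(x,1)-(Tg^x)(x)\big)+(Te^x)(x).
$$
By \eqref{short1}, \eqref{short2} and \eqref{gbounds}, the right side is bounded
by $C\eps\int\Gamma_1(r)(1+|r|)\mu(x,r)\,dr$. We conclude as in (ii).

\medskip
{\it (iv) (Proof of \eqref{step3}).}
By the chain rule,
$$
v_+'(x)=(1-\psi_+'(x))\,(\partial_yU^x)(x,1)-\psi_+'(x)\bar u'(x).
$$
Here $|\psi_+'|\le CZ_\infty\le C$ by \eqref{P} and \eqref{phase1}, while
$|(\partial_yU^x)(x,1)|\le CZ_\infty$ by \eqref{short3}, \eqref{gbounds} and
\eqref{mu}.
\end{proof}

\section{Nonlinear iteration scheme}\label{s:iteration}

Let $\tilde u_0$ and $h_0$ be as in Theorem \ref{main}, with $E_0\le\frac12$. Then
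$h_0$ is bounded and $x\mapsto x-h_0(x)$ is bi-Lipschitz, so $\tilde u_0$ is
bounded and continuous. Let $\tilde u$ be the global solution of the cut-off
equation with these data. Starting from $\psi_0:=h_0$, define
\begin{equation}\label{scheme}
v_n:=\tilde u(\cdot-\psi_n(\cdot),n)-\bar u,\qquad
w_n:=v_n+\psi_n\bar u',\qquad
\psi_{n+1}:=Pw_n.
\end{equation}
The recursion is explicit, and defines bounded continuous $v_n$ and bounded
Lipschitz $\psi_n$ for all $n$. Set
$$
\zeta_n:=\max_{0\le m\le n}\Big(\|v_m\|_{(m)}+\|\psi_m'\|_{(m)}
+\sqrt{1+m}\,\|v_m'\|_\infty\Big),
$$
so that $\zeta_0=E_0$.

\begin{lemma}\label{claim}
There is $C_*\ge1$ such that, for every $n$, $\zeta_n\le\frac12$ implies
$\zeta_{n+1}\le C_*(E_0+\zeta_n^2)$.
\end{lemma}

\begin{proof}
Write $B:=E_0+\zeta_n^2$, and let $0\le m\le n$. Proposition \ref{step} applies to
$u=\tilde u(\cdot,m+\cdot)$ and $\psi=\psi_m$, with
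$\eps\le\zeta_n(1+m)^{-1/2}$. By \eqref{step2} with $p=1$ and $p=\infty$,
$$
w_{m+1}=Tw_m+\N_m,\qquad \|\N_m\|_{(m)}\le C\zeta_n^2(1+m)^{-1/2}.
$$
As $\Delta$ commutes with $T$,
$$
\Delta w_m=T^m\Delta w_0+\sum_{l=0}^{m-1}\Delta T^{m-1-l}\N_l,
$$
and $\|\Delta w_0\|_{(0)}\le CE_0$ by \eqref{phase1}. Proposition \ref{linear} and
\eqref{norms} therefore give
$$
\|\Delta w_m\|_{(m)}\le CE_0
+C\zeta_n^2\sum_{l=0}^{m-1}(m-l)^{-1/2}(1+l)^{-1/2}\le CB.
$$

It remains to recover the three terms of $\zeta_{n+1}$. First,
$\psi_{m+1}'=\tilde\phi\cdot\Delta w_m$ by \eqref{P}, so
$\|\psi_{m+1}'\|_{(m+1)}\le CB$; also $\|\psi_0'\|_{(0)}\le B$. Second,
$v_{m+1}=(Tw_m-\bar u'Pw_m)+\N_m$, so \eqref{phase2} and \eqref{norms} give
$$
\|v_{m+1}\|_{(m+1)}\le\tfrac{\sqrt2}{2}\|v_m\|_{(m)}+CB.
$$
Since $\frac{\sqrt2}2<1$ and $\|v_0\|_{(0)}\le B$, it follows that
$\|v_m\|_{(m)}\le CB$ for all $m\le n+1$. Third, for $m\le n$, \eqref{step3} gives
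$$
\sqrt{2+m}\,\|v_{m+1}'\|_\infty\le C\big(\|v_m\|_{(m)}+\|\psi_m'\|_{(m)}\big)\le CB.
\qedhere
$$
\end{proof}

\section{Nonlinear stability}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E_0\le1/(4C_*^2)$. By Lemma \ref{claim} and induction,
$\zeta_n\le2C_*E_0\le\frac12$ for all $n$. Interpolation between $L^1$ and
$L^\infty$ gives
\begin{equation}\label{discrete}
\|v_n\|_p+\|\psi_n'\|_p\le2C_*E_0(1+n)^{-\frac12(1-1/p)},\qquad1\le p\le\infty.
\end{equation}
Fix a smooth $\chi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$, and
set
$$
\psi(\cdot,t):=\psi_n+\chi(t-n)(\psi_{n+1}-\psi_n),\qquad n\le t\le n+1.
$$
Then \eqref{mainest} follows from \eqref{discrete}. Indeed, $\psi_x$ is a convex
combination of $\psi_n'$ and $\psi_{n+1}'$; the derivative
$\psi_t=\chi'(t-n)(Pw_n-\psi_n)$ is bounded by \eqref{phase1}; and
$v(\cdot,t):=\tilde u(\cdot-\psi(\cdot,t),t)-\bar u$ is bounded by \eqref{step1}.

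By \eqref{mainest} with $p=1$, the function
$\psi(\cdot,t)-h_0=\int_0^t\psi_t(\cdot,s)\,ds$ lies in $W^{1,1}(\R)$. Hence
$\psi(\pm\infty,t)=h_0(\pm\infty)$, and
$$
\|\psi(\cdot,t)-h_*\|_\infty\le\|\psi_x(\cdot,t)\|_1\le CE_0.
$$
Every $y\in\R$ has the form $x-\psi(x,t)$, and for such $y$,
$$
|\tilde u(y,t)-\bar u(y+h_*)|\le|v(x,t)|+\|\bar u'\|_\infty|\psi(x,t)-h_*|\le CE_0.
$$
This proves \eqref{bounded}. Finally, for $\eps_0$ small, \eqref{bounded} keeps
$\tilde u$ within distance one of the range of $\bar u$. There the cutoff does
not alter $f$, so $\tilde u$ is a global solution of the original equation.
\end{proof}

\end{document}
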